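\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\s}{\Sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Mull}{\mathtt{M}}
\newcommand{\la}{\lambda}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large
Class sums and irreducible tensor products for alternating groups in characteristic at least 5}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Morotti's classification of the irreducible tensor products for alternating groups in characteristic 5. It rests on Schur's lemma for two class sums and works in every characteristic $p\geq 5$.
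\end{abstract}

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p$, and let $V$ and $W$ be irreducible modules over $F$ for a finite group, both of dimension greater than 1. It rarely happens that $V\otimes W$ is irreducible. The exceptions matter in Aschbacher's approach \cite{a} to the maximal subgroups of the finite classical groups.

For the symmetric groups $\s_n$ there are no exceptions if $p\not=2$, by work of Zisser \cite{z} and of Bessenrodt and Kleshchev \cite{bk}. For the alternating groups $A_n$ they were determined in \cite{bk3,z} for $p=0$, by Bessenrodt and Kleshchev \cite{bk2} for $p\geq 7$, and by Morotti \cite{m} for $p=5$. The later papers \cite{m2}, on characteristics 2 and 3, and \cite{m3}, on the covering groups, refer to \cite{m} for this last case. We give a new proof of the following theorem, which for $p=5$ is Theorem 1.1 of \cite{m}. The notation is recalled in Section \ref{snot}.

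\begin{theor}\label{main}
Let $p\geq 5$ and let $V$ and $W$ be irreducible $FA_n$-modules of dimension greater than 1. The module $V\otimes W$ is irreducible exactly when $p\nmid n$, one of the factors is $E^{(n-1,1)}$, and the other is $E^\la_\pm$ for a JS-partition $\la=\la^\Mull$. The product is then $E^\nu$ with $\nu=(\la\setminus A)\cup B$, where $A$ is the top removable node and $B$ is the bottom addable node of $\la$.
\end{theor}

The proof in \cite{m} bounds the number of homomorphisms $\End_F(V)\to\End_F(W)$ from below by factoring them through several permutation modules. This requires the structure of Young modules according to $n$ modulo 5, a study of restrictions to Young subgroups, the combinatorics of the Mullineux map, and results of \cite{bk,bk2,bk5,ks}. None of this is needed here. Beyond general representation theory we use Kleshchev's branching rule, the hook formula, and the ordinary and 5-modular characters of $A_6$.

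The main step is as follows. If $V\otimes W$ is irreducible, the sum of all double transpositions acts on it as a scalar. Antisymmetrizing this relation in the first factor gives $x\otimes x=0$ for a single element $x\in FA_6$, so $x$ annihilates $V$ or $W$. A trace computation then shows that this factor is $E^{(n-1,1)}$. Products with $E^{(n-1,1)}$ are in turn governed by a quadratic relation for the sum of all transpositions.

The element $x$ is Morotti's $x_{2^2}$. She showed that it acts non-trivially on certain families of modules (Section 6 of \cite{m}, Section 5 of \cite{m2}) and used it for particular subcases. Elements of the same kind appear in \cite{kmt,m3}. What we add is that, for $n\geq 6$, the only non-trivial irreducible module it can annihilate is $E^{(n-1,1)}$, and that it can be used without any counting of homomorphisms.

As in \cite{m}, the proof is divided according to the number of split factors:
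\begin{enumerate}
\item
if neither factor is split, the product is reducible by Theorem \ref{tns};

\item
if exactly one factor is split, Theorems \ref{tjs} and \ref{tsns} apply;

\item
if both factors are split, the product is reducible by Theorem \ref{tds}.
\end{enumerate}

\section{Notations and basic results}\label{snot}

From now on $p\geq 5$. Permutations are composed from right to left. The irreducible $F\s_n$-modules are the $D^\la$, for $\la\vdash n$ a $p$-regular partition \cite{JamesBook}, and $\la^\Mull$ is defined by $D^{\la^\Mull}\cong D^\la\otimes\sgn$. By Clifford theory an irreducible $FA_n$-module is of one of two kinds. It is either \emph{non-split}, of the form $E^\la=D^\la\da_{A_n}$ with $\la\not=\la^\Mull$, or \emph{split}, one of the two non-isomorphic summands of $D^\la\da_{A_n}=E^\la_+\oplus E^\la_-$ with $\la=\la^\Mull$. Odd permutations interchange the subspaces $E^\la_+$ and $E^\la_-$.

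An irreducible module for a finite group $G$ has dimension at most $\sqrt{|G|}$. For $n\leq 4$ it follows that $V\otimes W$ in Theorem \ref{main} is reducible. Split modules then have dimension 1, so the theorem holds. \emph{We therefore assume throughout that $n\geq 5$.} Then $A_n$ is simple, and it acts faithfully on each irreducible module of $A_n$ or $\s_n$ of dimension greater than 1.

Let $M$ be the natural permutation module, with basis $m_1,\ldots,m_n$. For every $F\s_n$-module $D$ we have $D\otimes M\cong D\da_{\s_{n-1}}\ua^{\s_n}$. The vectors $m_a-m_b$ span $S^{(n-1,1)}$. Put $N:=D^{(n-1,1)}$. If $p\nmid n$ then $N=S^{(n-1,1)}$ and $M=\one\oplus N$. If $p\mid n$ then $M$ has composition factors $\one,N,\one$. The two eigenspaces of a transposition on $N$ have different dimensions, 1 and $\dim N-1\geq 2$, so $E^{(n-1,1)}=N\da_{A_n}$ is irreducible.

The residue of the node $(r,c)$ is $c-r$, taken in the prime field of $F$. Given a partition $\mu$ and a residue $i$, list its addable and removable nodes of residue $i$ from bottom to top, writing $+$ for addable and $-$ for removable ones. This is the $i$-signature of $\mu$. Delete adjacent pairs $-+$ for as long as possible. The surviving removable nodes are \emph{normal}, the surviving addable nodes are \emph{conormal}, and $\phi_i(\mu)$ is the number of conormal nodes of residue $i$. The bottom addable node is always conormal. Since nodes are deleted in pairs, there is in total one more conormal node than there are normal nodes. A \emph{JS-partition} is a $p$-regular partition with only one normal node.

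The following is Kleshchev's branching rule, see Theorems 11.2.7 and 11.2.8 of \cite{KBook}.

\begin{lemma}\label{lbr}
Let $\la\vdash n$ and $\mu\vdash n-1$ be $p$-regular (here $n\geq 1$ is arbitrary).
\begin{enumerate}
\item[\rm (i)]
The number of normal nodes of $\la$ is $\dim\End_{\s_{n-1}}(D^\la)$. The module $D^\la\da_{\s_{n-1}}$ is irreducible if and only if $\la$ is a JS-partition. It is then $D^{\la\setminus A}$, with $A$ the top removable node of $\la$.

\item[\rm (ii)]
We have $D^\mu\ua^{\s_n}=\bigoplus_if_iD^\mu$, where each composition factor of $f_iD^\mu$ is labelled by a partition whose multiset of residues is that of $\mu$ with one further $i$. The module $f_iD^\mu$ is non-zero if and only if $\phi_i(\mu)>0$. Its socle is then $D^{\mu\cup B}$, with $B$ the top conormal node of residue $i$, and $[f_iD^\mu:D^{\mu\cup B}]=\phi_i(\mu)$. It is irreducible if and only if $\phi_i(\mu)=1$.
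\end{enumerate}
\end{lemma}

Finally, let $T\in F\s_n$ be the sum of all transpositions. By reduction modulo $p$ of the classical content formula, $T$ acts on $D^\la$ as the sum of the residues of the nodes of $\la$.

\section{Special elements}

In this section we study the irreducible modules annihilated by
\[y:=(1,3)+(2,4)-(1,4)-(2,3)\qquad\mbox{or}\qquad x:=\sum_{g\in K}\sgn(g)\,gwg^{-1}.\]
Here $w:=(2,5)(3,6)$ and $K:=\s_{\{1,2,3\}}\times\s_{\{4,5,6\}}$, so that $x\in FA_6$.

\begin{lemma}\label{ly}
If $D$ is an irreducible $F\s_n$-module of dimension greater than 1, then $yD\not=0$.
\end{lemma}

\begin{proof}
Otherwise $(1,3)+(2,4)=(1,4)+(2,3)$ on $D$. Squaring gives $(1,3)(2,4)=(1,4)(2,3)$ on $D$, but $A_n$ acts faithfully.
\end{proof}

Let $\sigma:=(1,2,3)$, $\tau:=(4,5,6)$ and $P:=\langle\sigma,\tau\rangle$.

\begin{lemma}\label{lA6}
If $L$ is an irreducible $FA_6$-module and $xL=0$, then $L$ is trivial or $L\cong E^{(5,1)}$.
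\end{lemma}

\begin{proof}
Conjugation by either of $(2,3)$ and $(5,6)$ interchanges $w$ and $w':=(2,6)(3,5)$. So $x=2\sum_{g\in P}g(w-w')g^{-1}$. As $P$ is abelian,
\[0=\tr_L(x\sigma\tau)=18\,\big(\tr_L(w\sigma\tau)-\tr_L(w'\sigma\tau)\big).\]
Thus the $p$-regular elements $w\sigma\tau=(1,5,3)(2,6,4)$ and $w'\sigma\tau=(1,6,4,3)(2,5)$ have the same trace on $L$. The complex irreducible characters of $A_6$ take the following values \cite{Atlas}:
\[\begin{array}{l|rrrrrrr}
\mbox{degree}&1&5&5&8&8&9&10\\
\hline
\mbox{cycle type }(3,3)&1&-1&2&-1&-1&0&1\\
\mbox{cycle type }(4,2)&1&-1&-1&0&0&1&0
\end{array}\]
Every irreducible Brauer character of $A_6$ is the restriction of one of these to the $p$-regular classes. This is clear for $p\geq 7$, and for $p=5$ they are the restrictions of those of degree $1,5,5,8,10$, see \cite{ModAtlas}. The two values are congruent modulo $p$ only in the first two columns, which belong to $\one$ and $E^{(5,1)}$.
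\end{proof}

The next proof recognizes the natural module from the action of disjoint 3-cycles. Recognition arguments of this type can be found in \cite{cdw}.

\begin{lemma}\label{lx}
Let $n\geq 6$ and let $V$ be an irreducible $FA_n$-module of dimension greater than 1. If $xV=0$ then $V\cong E^{(n-1,1)}$.
\end{lemma}

\begin{proof}
Let $U\cong E^{(5,1)}$ be the $FA_6$-module spanned by the $m_a-m_b$ with $a,b\leq 6$. By Lemma \ref{lA6} every composition factor of $V\da_{A_6}$ is $\one$ or $U$. Since $P$ acts semisimply and faithfully on $V$, the factor $U$ occurs. It has defect zero, as $p$ does not divide $|A_6|/\dim U=72$, so there is an embedding $\iota:U\to V\da_{A_6}$.

The element $(1-\tau)(1-\sigma)\in FP$ annihilates $\one$ and $U$, hence also $V$ by semisimplicity. If $g$ and $h$ are disjoint 3-cycles, the pair $(\sigma,\tau)$ is conjugate in $A_n$ to $(g,h)$ or to $(g,h^{-1})$. So $h$ fixes every vector of $(1-g)V$.

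Let $v:=\iota(m_1-m_2)$. For $g=(1,2,3)$ and for $g=(1,2,4)$ we have $v=(1-g)\iota(m_1-m_5)$. Hence $v$ is fixed by all the 3-cycles $(5,6,c)$ with $c\notin\{1,2,5,6\}$, and these generate the pointwise stabilizer of $\{1,2\}$ in $A_n$. We may therefore define $v_{a,b}\in V$ for all $a\not=b$ by
\[v_{g(1),g(2)}:=gv\qquad(g\in A_n).\]
For $a,b\leq 6$ we have $v_{a,b}=\iota(m_a-m_b)$. As $A_n$ is 3-transitive, it follows that $v_{b,a}=-v_{a,b}$ and $v_{a,b}+v_{b,c}=v_{a,c}$ for all distinct $a,b,c$. So $m_a-m_b\mapsto v_{a,b}$ defines a non-zero homomorphism $S^{(n-1,1)}\da_{A_n}\to V$. The only non-trivial composition factor of $S^{(n-1,1)}\da_{A_n}$ is $E^{(n-1,1)}$.
\end{proof}

\section{Class sums and the non-split case}

The next lemma takes the place of the homomorphism counts in Section 5 of \cite{m}. For a subgroup $H\leq\s_n$, a homomorphism $\theta:H\to\{\pm1\}$ and $c\in\s_n$, put
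\[c^\theta:=\sum_{h\in H}\theta(h)\,hch^{-1}.\]

\begin{lemma}\label{lclass}
Let $G=\s_n$ or $A_n$ and let $V,W$ be $FG$-modules with $V\otimes W$ irreducible. Let $H\leq\s_n$ have order prime to $p$ and let $\theta:H\to\{\pm1\}$ be a non-trivial homomorphism. Assume that $H\leq G$ or that $V$ extends to $\s_n$.

Let $u\in G$ and let $C$ be its conjugacy class in $\s_n$. If every $c\in C$ which is not $H$-conjugate to $u$ commutes with some $h\in H$ with $\theta(h)=-1$, then $u^\theta V=0$ or $u^\theta W=0$.
\end{lemma}

\begin{proof}
We compute in $\End_F(V)\otimes\End_F(W)$. The sum of the elements of $C$ is central in $FG$, so $\sum_{c\in C}c\otimes c$ is a scalar by Schur's lemma. Conjugate it by $h\otimes 1$, multiply by $\theta(h)$ and sum over $h\in H$. As $\sum_h\theta(h)=0$, we obtain
\[\sum_{c\in C}c^\theta\otimes c=0.\]
Now $(hch^{-1})^\theta=\theta(h)c^\theta$ for $h\in H$. By assumption, then, $c^\theta=0$ unless $c$ is $H$-conjugate to $u$. The remaining terms add up to
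\[\frac{1}{|C_H(u)|}\sum_{h\in H}\theta(h)\,u^\theta\otimes huh^{-1}=\frac{1}{|C_H(u)|}\,u^\theta\otimes u^\theta.\]
A tensor product of two linear maps is zero only if one of them is zero.
\end{proof}

Applied to transpositions, the lemma gives the following result of \cite{bk}.

\begin{theor}\label{tns}
If $D^\la$ and $D^\mu$ have dimension greater than 1, then $D^\la\otimes D^\mu$ is reducible. In particular so is the tensor product of two non-split irreducible $FA_n$-modules of dimension greater than 1.
\end{theor}

\begin{proof}
Take $G=\s_n$, $H=\langle(1,2),(3,4)\rangle$, $\theta=\sgn$ and $u=(1,3)$, so that $u^\theta=y$. A transposition which is not $H$-conjugate to $u$ is disjoint from $(1,2)$ or from $(3,4)$. If the product were irreducible, Lemma \ref{lclass} would contradict Lemma \ref{ly}.
\end{proof}

Applied to double transpositions, it gives the reduction to the natural module.

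\begin{lemma}\label{lnat}
Let $n\geq 6$ and let $V,W$ be irreducible $FA_n$-modules of dimension greater than 1 with $V\otimes W$ irreducible. If $V$ is non-split, or if $n\geq 10$, then one of $V$ and $W$ is isomorphic to $E^{(n-1,1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lx} it is enough to show that $xV=0$ or $xW=0$. We use Lemma \ref{lclass} with $G=A_n$ and $u=w$.

Suppose that a double transposition $c$ commutes with no transposition of $K$. Then it fixes at most one point of each of $\{1,2,3\}$ and $\{4,5,6\}$. So it moves exactly two points of each, and these two do not form a cycle of $c$. This means that $c$ is $K$-conjugate to $w$. Thus if $V$ is non-split we can take $H=K$ and $\theta=\sgn$, and then $w^\theta=x$.

If $n\geq 10$, let $R:=\s_{\{7,8,9,10\}}$ and take
\[H=(K\times R)\cap A_n,\qquad\theta(kr)=\sgn(k)\quad(k\in K,\ r\in R).\]
Then $|H|=432$ and $w^\theta=12x$. Every double transposition $c$ commutes with a transposition $r\in R$, since either it fixes two of the points $7,8,9,10$ or two of them form a cycle of $c$. If $c$ is not $H$-conjugate to $w$, then it is not $K$-conjugate to $w$, so it also commutes with a transposition $k\in K$. As $kr\in H$ and $\theta(kr)=-1$, Lemma \ref{lclass} applies again.
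\end{proof}

\section{Mullineux fixed JS-partitions}

This section and the next treat the products with $E^{(n-1,1)}$, for which \cite{m} uses Theorem 3.3 of \cite{bk2}. For $\la=\la^\Mull$ we have
\begin{equation}\label{eres}
(D^\la\otimes N)\da_{A_n}=(E^\la_+\otimes E^{(n-1,1)})\oplus(E^\la_-\otimes E^{(n-1,1)}).
\end{equation}
The summands are conjugate under $\s_n$, so if one is irreducible then both are. In that case $D^\la\otimes N$ has at most two composition factors, each of dimension greater than $\dim D^\la$, as $\dim N\geq 3$.

The operator in the next proof is a matrix with the transpositions as entries, of the kind studied by Biane \cite{bi}.

\begin{lemma}\label{lT}
Let $\la=\la^\Mull\vdash n$ be a JS-partition. Then $T$ and the elements $J_a:=\sum_{b\not=a}(a,b)$ annihilate $D^\la$. On $D^\la\otimes M$ we have
\[T^2(d\otimes m_a)=d\otimes\Big(nm_a-\sum_cm_c\Big).\]
\end{lemma}

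\begin{proof}
The element $J_a$ commutes with the stabilizer of $a$, which acts irreducibly on $D^\la$. So $J_a$ acts as a scalar. It maps $E^\la_+$ into $E^\la_-$, so the scalar is 0. Hence $T=\frac12\sum_aJ_a$ also annihilates $D^\la$, and
\[T(d\otimes m_a)=(T-J_a)d\otimes m_a+\sum_{b\not=a}(a,b)d\otimes m_b=\sum_{b\not=a}(a,b)d\otimes m_b.\]
The coefficient of $m_c$ in $T^2(d\otimes m_a)$ is therefore $\sum_{b\not=a,c}(b,c)(a,b)d$. For $c=a$ this is $(n-1)d$. For $c\not=a$ we have $(b,c)(a,b)=(a,c)(b,c)$, so it is $(a,c)\big(J_c-(a,c)\big)d=-d$.
\end{proof}

\begin{theor}\label{tjs}
Let $\la=\la^\Mull\vdash n$ be a JS-partition and let $\nu=(\la\setminus A)\cup B$ be as in Theorem \ref{main}. If $p\mid n$ then $E^\la_\pm\otimes E^{(n-1,1)}$ is reducible. If $p\nmid n$ then $\nu$ is $p$-regular, $\nu\not=\nu^\Mull$ and $E^\la_\pm\otimes E^{(n-1,1)}\cong E^\nu$.
\end{theor}

\begin{proof}
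Put $D:=D^\la$ and $\mu:=\la\setminus A$. By Lemma \ref{lbr} we have $D\da_{\s_{n-1}}\cong D^\mu$ and
\[D\otimes M\cong\bigoplus_if_iD^\mu.\]
The sum of the transpositions of $\s_{n-1}$ is $T-J_n$. So by Lemma \ref{lT} the residues of $\la$ add up to 0, and so do those of $\mu$. Hence $A$ has residue 0, and $f_iD^\mu$ is the generalized $i$-eigenspace of $T$ on $D\otimes M$.

Assume first that $p\mid n$. Lemma \ref{lT} gives $T^4=0$ on $D\otimes M$. So $D\otimes M\cong f_0D^\mu$, and all conormal nodes of $\mu$ have residue 0. The module $D\otimes M$ contains $D$, which is therefore its socle. The two eigenspaces of $(n-1,n)$ on $D$ are non-zero and $\s_{n-2}$-invariant, so $\mu$ is not a JS-partition and has at least three conormal nodes. Thus $[D\otimes M:D]=\phi_0(\mu)\geq 3$, and $D$ is a composition factor of $D\otimes N$. By the remark after \eqref{eres}, $E^\la_\pm\otimes E^{(n-1,1)}$ is reducible.

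Assume now that $p\nmid n$. Then $D\otimes M\cong D\oplus(D\otimes N)$. By Lemma \ref{lT} we have $T=0$ on the first summand and $T^2=n\not=0$ on the second. So $f_0D^\mu\cong D$, and $A$ is the only conormal node of $\mu$ of residue 0.

Since $\la\not=(1^n)$, the node $A$ is not in the first column. So $B$ is also the bottom addable node of $\mu$. It is then conormal for $\mu$, and its residue $j$ is non-zero because $B\not=A$. Hence $f_jD^\mu\not=0$, so that $j^2=n$ and
\[D\otimes N\cong f_jD^\mu\oplus f_{-j}D^\mu.\]
Tensoring with $\sgn$ preserves $D\otimes N$ and changes the sign of $T$. Therefore $f_{-j}D^\mu\cong f_jD^\mu\otimes\sgn$, and both $\phi_j(\mu)$ and $\phi_{-j}(\mu)$ are positive.

Apart from $A$, every addable node of $\mu$ is addable for $\la$ and every removable node of $\la$ is removable for $\mu$. So for $i\not=0$ the $i$-signature of $\la$ arises from that of $\mu$ by inserting signs $+$ and deleting signs $-$. Conormal nodes stay conormal under these operations (as observed in Lemma 5.8 of \cite{m}), so $\phi_i(\mu)\leq\phi_i(\la)$. But $\la$ has only two conormal nodes. Hence $\phi_j(\mu)=1$ and $f_jD^\mu\cong D^{\mu\cup B}=D^\nu$.

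We conclude that $D\otimes N\cong D^\nu\oplus D^{\nu^\Mull}$. Here $\nu\not=\nu^\Mull$, since $T$ acts on the summands as $j$ and $-j$. So the module in \eqref{eres} is $E^\nu\oplus E^\nu$, and the theorem follows.
\end{proof}

\section{Split-non-split case}

It remains to see where the JS condition comes from. The next lemma could be deduced from Theorem 3.3 of \cite{ks}, but it has a short direct proof.

\begin{lemma}\label{ltwo}
If $D^\la\da_{\s_{n-2}}$ has exactly two composition factors, then $\la$ is a JS-partition.
\end{lemma}

\begin{proof}
As $\dim D^\la>1$, the transposition $t=(n-1,n)$ has two non-zero eigenspaces on $D^\la$. By assumption they are irreducible $F\s_{n-2}$-modules. So an endomorphism of $D^\la$ commuting with $\s_{n-2}\times\langle t\rangle$ is a scalar on each of them, and has the form $\beta+\gamma t$ with $\beta,\gamma\in F$.

Let $\psi\in\End_{\s_{n-1}}(D^\la)$ and define $\psi_1,\ldots,\psi_n$ by $\psi_{g(n)}:=g\psi g^{-1}$ for $g\in\s_n$. Then $\psi_{n-1}+\psi_n=\beta+\gamma t$ for some $\beta,\gamma$, and by conjugation
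\[\psi_a+\psi_b=\beta+\gamma\cdot(a,b)\qquad\mbox{for all }a\not=b.\]
It follows that on $D^\la$
\[\gamma y=(\psi_1+\psi_3)+(\psi_2+\psi_4)-(\psi_1+\psi_4)-(\psi_2+\psi_3)=0,\]
so $\gamma=0$ by Lemma \ref{ly}. Then $2\psi=(\psi_1+\psi_n)+(\psi_2+\psi_n)-(\psi_1+\psi_2)=\beta$. Thus $\End_{\s_{n-1}}(D^\la)=F$, and Lemma \ref{lbr}(i) applies.
\end{proof}

\begin{theor}\label{tsns}
Let $\la=\la^\Mull$ and let $W$ be a non-split irreducible $FA_n$-module of dimension greater than 1. If $E^\la_\pm\otimes W$ is irreducible, then $W\cong E^{(n-1,1)}$ and $\la$ is a JS-partition.
\end{theor}

\begin{proof}
Both factors are faithful for $A_4$, so they have dimension at least 3. As $9^2>|A_5|$, we have $n\geq 6$. Since $E^{(n-1,1)}$ is non-split, Lemma \ref{lnat} (with the factors exchanged) gives $W\cong E^{(n-1,1)}$.

By \eqref{eres} the module $D^\la\otimes N$ has at most two composition factors, so $D^\la\da_{\s_{n-1}}\ua^{\s_n}\cong D^\la\otimes M$ has at most four. By Lemma \ref{lbr}(ii) a composition factor $D^\mu$ of $D^\la\da_{\s_{n-1}}$ contributes at least $\sum_i\phi_i(\mu)$ of them. This number is at least 2, with equality only if $\mu$ is a JS-partition.

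If $\la$ were not a JS-partition, $D^\la\da_{\s_{n-1}}$ would thus have exactly two composition factors, both irreducible on restriction to $\s_{n-2}$. This contradicts Lemma \ref{ltwo}.
\end{proof}

\section{Double-split case}

\begin{theor}\label{tds}
The tensor product of two split irreducible $FA_n$-modules is reducible for all $n\geq 5$.
\end{theor}

\begin{proof}
For $n\geq 10$ this follows from Lemma \ref{lnat}, as $E^{(n-1,1)}$ is non-split. For $n\leq 9$ we show that the product is too large to be irreducible.

By Brauer's permutation lemma, the number of pairs $E^\la_\pm$ is the number of $p$-regular classes of $\s_n$ which split in $A_n$. These correspond to the partitions of $n$ into distinct odd parts prime to $p$, and so to the self-conjugate partitions $\alpha\vdash n$ whose diagonal hook lengths are prime to $p$. The other hook lengths of such an $\alpha$ come in equal pairs. The product of all hook lengths divides $n!$, and $p^2\nmid n!$ since $n<2p$. So no hook length of $\alpha$ is divisible by $p$, and the two complex characters of $A_n$ labelled by $\alpha$ have defect zero. The characters obtained in this way reduce modulo $p$ to pairwise non-isomorphic split modules, and by the count above there are no other split modules.

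The hook formula gives the following degrees for the characters of $A_n$ labelled by self-conjugate partitions:
\[\begin{array}{c|c|c|c|cc|cc}
n&5&6&7&\multicolumn{2}{c|}{8}&\multicolumn{2}{c}{9}\\
\hline
\alpha&(3,1^2)&(3,2,1)&(4,1^3)&(3^2,2)&(4,2,1^2)&(3^3)&(5,1^4)\\
\mbox{degree}&3&8&10&21&45&21&35
\end{array}\]
Since $3^4>|A_5|$, $8^4>|A_6|$, $10^4>|A_7|$ and $21^4=194481>181440=|A_9|>|A_8|$, a product of two split modules has dimension greater than $\sqrt{|A_n|}$.
\end{proof}

Theorems \ref{tns}, \ref{tjs}, \ref{tsns} and \ref{tds} together prove Theorem \ref{main}.

\end{document}
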